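\documentclass[12pt,a4paper]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Quantum billiards that admit coherent states built from the continued eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burkov and Seidov defined coherent states of a quantum billiard by projecting a Gaussian on the eigenfunctions continued to the whole plane, and evaluated them for the four Coxeter polygons. In this article all billiards bounded by algebraic arcs, with corners allowed, for which this projection exists on test functions are found. They are the Coxeter polygons, the ellipses, the lenses between two confocal parabolas, and the pieces cut from an ellipse or a lens by a group of mirror symmetries. In each of them the coherent state is expressed through the heat kernel with one complex argument. The proof follows the rays of the continued waves outside the billiard.
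\end{abstract}

\maketitle

\section{Introduction}

A coherent state in a quantum billiard should resemble a Gaussian packet in the bulk and vanish on the wall. Burkov and Seidov \cite{BS} obtained such a state by expanding a Gaussian in the eigenfunctions continued beyond the wall, with the overlap integrals taken over the whole plane. They summed the expansion in theta functions for the Coxeter polygons and proposed it for billiards of any shape. The definition presupposes that every eigenfunction continues to $\R^2$ and that the expansion converges. These two points were not established there for general shapes.

The continuation problem is known from the inside--outside duality. Dietz and Smilansky \cite{DS} found the strong form of the duality in convex integrable examples. Eckmann and Pillet \cite{EP} constructed convex billiards with an eigenfunction that has branch points outside. Gutkin \cite{Gutkin} showed that continuation fails in nonconvex billiards with a periodic orbit of a suitable type. For polygons the answer is complete: the ground state continues only in the four Coxeter polygons \cite{Rowlett}, and only there is it smooth up to the boundary \cite{Whitton}. These works leave open which billiards with curved sides and corners are possible.

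We answer this question for billiards bounded by algebraic arcs, under the convergence condition that defines the projection operator of \cite{BS} on test functions. This class contains the stadium, the Sinai and mushroom billiards, and the cells bounded by confocal conics. The corners are the main difficulty, because each side extends past a corner as a fictitious wall, which may run through infinity. It turns out that two curved sides can meet only if they are confocal parabolas. Following a packet along the extension of a chord is an idea of \cite{Gutkin}, and the reflection of singularities in a common nodal set was used by Agranovsky and Quinto \cite{AQ}. In the last step we use Glutsyuk's classification of quadrilateral orbits \cite{Glutsyuk}.

We first state the result and reduce it to a growth condition on the eigenfunctions. Next we formulate two rules obeyed by the rays of the continued waves, and deduce the shape of the billiard from them. After that we show that the construction works in all the remaining billiards and compute the coherent states. The two rules are derived in the Appendix.

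\section{Continuation of the eigenfunctions and the projection operator}

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain. Let $\psi_n$, $n\ge1$, be its real orthonormal Dirichlet eigenfunctions, with $-\Delta\psi_n=k_n^2\psi_n$ and $E_n=k_n^2/2m$. The number of $k_n\le k$ is $O(k^2)$. We say that the eigenfunctions \emph{continue} if each of them extends to a solution of the same Helmholtz equation on $\R^2$. Such an extension is real analytic and hence unique. The projection operator and the coherent state of \cite{BS} are
\begin{equation}\label{def}
\begin{aligned}
&P\Phi=\sum_n c_n\psi_n,\qquad c_n=\int_{\R^2}\psi_n\Phi\,dr,\qquad \|P\Phi\|^2_{L^2(\Omega)}=\sum_n|c_n|^2,\\
&\Psi_c=P\Phi\quad\text{for}\quad\Phi(r)=\frac1{\sqrt{2\pi}\,\sigma}\exp\Big\{-\frac{(r-r_0)^2}{4\sigma^2}+ip_0\cdot r\Big\}.
\end{aligned}
\end{equation}

\begin{theorem}
Let $\partial\Omega$ consist of finitely many arcs of algebraic curves. The following statements are equivalent.
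\begin{itemize}
\item[(a)] The eigenfunctions continue, and $\|P\Phi\|<\infty$ for all $\Phi\in C_c^\infty(\R^2)$.
\item[(b)] The eigenfunctions continue, and the Gaussian integrals $c_n$ converge absolutely. For $p_0=0$ and $\sigma\le1$ one has $\|\Psi_c\|\le C\sigma^{-N}$, with $C,N$ locally uniform in $r_0\in\R^2$.
\item[(c)] The eigenfunctions continue, and on each disc $|\psi_n|\le Ck_n^N$, with $C,N$ depending on the disc.
\item[(d)] Either $\Omega$ is a Coxeter polygon, that is, a rectangle or a $60$--$60$--$60$, $45$--$45$--$90$ or $30$--$60$--$90$ triangle, or $\Omega=K\cap\mathcal C$. Here $K$ is the interior of an ellipse or the lens between two confocal parabolas, and $\mathcal C$ is a chamber of a finite, possibly trivial, reflection group preserving $K$.
\end{itemize}
\end{theorem}

The curved billiards in (d) are thus:
\begin{itemize}
\item the disc and its sectors of angle $\pi/l$, $l=1,2,\dots$;
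\item the ellipse, its halves along either axis and its quarter;
\item the parabolic lens and its half along the axis;
\item for two equal parabolas, also the half of the lens across the axis and its quarter.
\end{itemize}

The implications (a)$\Rightarrow$(c) and (b)$\Rightarrow$(c) follow from the mean value property: the average of $\psi_n$ over a circle of radius $s$ about $r_0$ is $J_0(k_ns)\psi_n(r_0)$. Under (a), the uniform boundedness principle gives $|c_n|\le C\|\Phi\|_{C^N}$ for $\Phi$ supported in a fixed disc. A radial bump of radius $1/k_n$ about $r_0$ then gives (c). Under (b), we have $c_n=\sqrt{8\pi}\,\sigma e^{-\sigma^2k_n^2}\psi_n(r_0)$ for $p_0=0$, and we take $\sigma=1/k_n$.

Sections \ref{sec:rays} and \ref{sec:shape} prove (c)$\Rightarrow$(d). Section \ref{sec:ex} shows that (d) implies the other three statements.

\subsection{A note on complex arguments}

The function $\psi_n(r)e^{k_nz}$ is harmonic in $\R^3$. Poisson's formula in the ball of radius $|r'|+1/k_n$ about $(r,0)$ shows that $\psi_n$ is entire on $\mathbb C^2$, and that
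\begin{equation}\label{complex}
|\psi_n(r+ir')|\le C(1+k_n|r'|)^{3/2}e^{k_n|r'|}\sup_{|r''-r|\le|r'|+1/k_n}|\psi_n(r'')|.
\end{equation}
So if $\psi_n$ vanishes on an arc of an irreducible algebraic curve, it vanishes at all finite complex points of that curve.

\section{Rays of the continued eigenfunctions}\label{sec:rays}

\subsection{Two rules}

Assume (c). A \emph{phase point} is a pair $\rho=(r,v)$ with $|v|=1$. Its line is $r+\R v$, and it lies \emph{over} $\Omega$ if $r\in\Omega$. Suppose that this line crosses transversally an analytic arc on which all $\psi_n$ vanish. The \emph{reflection} of $\rho$ is its image under the symmetry in the tangent at the crossing point. This point may be anywhere on the line, before or after $r$.

A \emph{chain} is a finite composition of reflections, possibly empty. It is a local diffeomorphism of the phase space, and its inverse is a chain. Let $\cL$ be the open set of lines obtained by chains from the lines meeting $\Omega$. The Appendix proves the following.

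\medskip
\noindent\textbf{Rule 1.} \emph{The complexification of a line in $\cL$ contains no nonreal common zero of the $\psi_n$.}

\noindent\textbf{Rule 2.} \emph{If a chain takes a phase point $\rho$ over $\Omega$ to a phase point $\rho'$ over $\Omega$, then $\rho'=\rho$.}

\subsection{Convexity and the straight sides}

The billiard is a nodal domain of $\psi_1$. Near each of its points, the nodal set of a Helmholtz solution consists of finitely many analytic arcs crossing at equal angles \cite{Cheng}. Hence $\Omega$ has analytic sides, and its corners have angles $\pi/l$ with integer $l\ge2$.

Suppose that a side is strictly concave at some point. Its tangent, shifted slightly into $\Omega$, cuts the complexified side at two nonreal points. This violates Rule 1, so $\Omega$ is convex. Up to here the sides need not be algebraic.

The exterior angles of a convex polygon add up to $2\pi$. If all interior angles have the form $\pi/l$, only the four Coxeter polygons remain, as is known from \cite{Rowlett}. From now on $\Omega$ has a curved side.

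Let $W$ be the group generated by the reflections in the straight sides. A Helmholtz solution vanishing on a line is odd with respect to it. Thus each $w\Omega$, $w\in W$, is a nodal domain of $\psi_1$, and $\cL$ is $W$-invariant. We call a \emph{mirror} an irreducible algebraic curve containing a side of some $w\Omega$. All $\psi_n$ vanish on the mirrors, so no mirror meets any $w\Omega$.

An affine line is \emph{forbidden} if it meets a curved mirror at a nonreal point. Forbidden lines form an open set. By Rule 1 this set is disjoint from the closure $\overline\cL$.

\subsection{Mirrors and their tangent lines}

Put the origin in $\Omega$ and write $e_\theta=(\cos\theta,\sin\theta)$, $e_\theta^\perp=e_{\theta+\pi/2}$. For a mirror $F=0$ of degree $d$, Rule 1 gives
\begin{equation}\label{roots}
F(se_\theta)=F(0)\prod_{j=1}^d\big(1-s\lambda_j(\theta)\big),\qquad\lambda_j(\theta)\in\R.
\end{equation}
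So $F$ is a real zero polynomial in the sense of \cite{HV}. By Rellich's theorem, if a monic polynomial depends analytically on a real parameter and has only real roots, then its roots can be chosen analytic \cite{AKLM}. Each $\lambda=\lambda_j$ is therefore analytic on $\R$. It is periodic, since the shift by $2\pi$ permutes the roots. It defines a smooth \emph{branch} $b(\theta)=e_\theta/\lambda(\theta)$ in the real projective plane, which is at infinity where $\lambda=0$. The function $-\lambda(\theta+\pi)$ defines the same branch.

We represent the line $\xi\cdot r=1$ by the point $\xi$ of the \emph{dual plane}. The point $\xi=0$ is the line at infinity. The tangent at $b(\theta)$ is given by
\begin{equation}\label{dual}
\xi(\theta)=\lambda e_\theta+\lambda'e_\theta^\perp,\qquad\xi'(\theta)=(\lambda+\lambda'')e_\theta^\perp.
\end{equation}

From now on chains consist of reflections in branches of mirrors. We allow the reflection point to be at infinity, provided that its tangent is an affine line. Both rules persist by continuity, because the lines through finitely many points at infinity are nowhere dense.

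An \emph{active arc} is a maximal interval of a branch on which $\lambda+\lambda''>0$ and $\xi\ne0$, and which contains a piece of a curved side of some $w\Omega$. Every curved side has such a piece, since $\lambda$ may be replaced by $-\lambda(\theta+\pi)$. The group $W$ permutes the active arcs. By (\ref{dual}), the \emph{dual curve} $\xi(\theta)$ of an active arc turns to the left.

Consider a short chord of an active arc, that is, the line through $b(\theta_0)$ and $b(\theta_1)$. Reflection at $b(\theta_1)$ is a nontrivial analytic involution of the pencil of lines through this point, and it fixes the tangent. Its derivative there is $-1$, so the next chord satisfies
\begin{equation}\label{glide}
\theta_2-\theta_1=(\theta_1-\theta_0)\big(1+O(|\theta_1-\theta_0|)\big).
\end{equation}
This is the usual whispering gallery estimate. It shows that the steps of an orbit stay comparable to the first one along any compact part of the arc.

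\begin{lemma}\label{lem:sides}
Near a point of a dual curve, the lines on its right belong to $\cL$, and those on its left are forbidden. The second statement holds at every point of a branch where $\lambda+\lambda''>0$, even if $\xi(\theta)=0$.
\end{lemma}
\begin{proof}
The line $\xi$ meets the branch at the zeros of $\xi\cdot e_\theta-\lambda(\theta)$. This function has a nondegenerate maximum nearby. If $\xi$ is on the left, the maximum is negative and there are two nonreal zeros. If $\xi$ is on the right, there are two real zeros and the line is a short chord. By (\ref{glide}), its orbit reaches a short chord of a side of some $w\Omega$, which belongs to $\cL$.
\end{proof}

In particular, all tangents to active arcs lie in $\overline\cL$.

\section{Shape of the billiard}\label{sec:shape}

\subsection{Ends and crossings of the active arcs}

\begin{lemma}\label{lem:ends}
At an end of an active arc, $\xi=0$ and $\lambda''>0$. In other words, the arc goes to infinity like a parabola. In particular, each curved side lies in an active arc and has nonzero curvature up to its endpoints.
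\end{lemma}
\begin{proof}
We must exclude an end at which the branch has contact of order $\nu\ge3$ with its tangent. In a suitable real projective chart the branch is then $y=f(s)=s^\nu(1+O(s))$, and its active part is $s>0$.

\emph{The case $\nu\ge4$.} The tangent at a small $s=a>0$ meets the branch at $s\approx aS$, where $S^\nu-\nu S+\nu-1=0$. By Descartes' rule this equation has at most three real roots, counted with multiplicity. The tangent is therefore forbidden, although it lies in $\overline\cL$.

\emph{The case $\nu=3$, with the line at infinity as the tangent.} In rotated Cartesian coordinates the branch is $1/x=c\vartheta^3(1+O(\vartheta))$, where $\vartheta=y/x$. Its slope is $\frac23\vartheta+O(\vartheta^2)$. The tangent at a small active $\vartheta=a$ crosses the branch again at $\vartheta\approx-2a$. Reflection there gives a line in $\overline\cL$ of slope $\approx-\frac43a-\frac43a-\frac23a=-\frac{10}3a$. This line meets the branch at $\vartheta\approx aS$, where
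\[
S^3+6S+20=(S+2)(S^2-2S+10)=0.
\]
So it is forbidden, a contradiction.

\emph{The case $\nu=3$, with an affine tangent.} Start from a short chord with $0<s_1<s_0$ and $s_0$ small. As long as $s_j>0$, reflect the chord $(s_{j-1},s_j)$ at $s_j$. The new line belongs to $\cL$ and is close to $y=0$. By Rule 1 its three nearby intersections with the branch are real. Its slope is less than $f'(s_j)$, so $s_j$ is the largest of them. Let $s_{j+1}$ be the middle one.

If all $s_j$ are positive, then $s_j\to0$ by (\ref{glide}), and the chords converge to the line $y=0$. This cannot happen for an open set of initial chords, because the billiard map of a convex arc is injective and preserves the standard measure on lines. Hence $s_J\le0$ for some initial chord and some $J$.

Now let $s_1$ increase to $s_0$. Eventually $s_2,\dots,s_J$ are all positive, so by continuity some orbit has $s_j=0$. Its last chord passes through the inflection point with a small positive slope. Reflection at that point gives a line $y=\mu s$ in $\cL$ with small $\mu<0$, which is forbidden.
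\end{proof}

\begin{lemma}\label{lem:cross}
The dual curves have no self-intersections or mutual intersections away from $\xi=0$.
\end{lemma}
\begin{proof}
Let two distinct germs of active arcs have the same affine tangent. If the points of tangency differ, the dual curves cross transversally. One of them then enters the forbidden side of the other, which is impossible.

If the points coincide, take a generic line $\ell$ close to the line joining this point to the origin. The reflections of $\ell$ in the two germs are close to each other. Applying one reflection and then the inverse of the other, we see from Rule 2 that they are equal. The reflected line then contains two distinct points of $\ell$, so it is $\ell$ itself. This is false for generic $\ell$.
\end{proof}

A dual curve is therefore of one of two kinds. If the active arc has no ends, the dual curve is simple, closed and locally convex. It is then a convex \emph{oval}, with period $2\pi$, that avoids the origin. Otherwise it is a simple \emph{loop} from the origin to the origin. The interior of a loop lies on its left, as one sees at its farthest point from the origin.

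\subsection{Closed arcs cannot pass through infinity}

We need the ordinary billiard flow $B^t$ in $\Omega$. Its collisions cannot accumulate, since there are no cusps and the curved sides have nonzero curvature \cite[Sec.~2.4]{CM}. A trajectory hitting a corner of angle $\pi/l$ arrives from a direction strictly inside the angle. Unfolding the tangent wedge shows that its neighbours on either side make exactly $l$ collisions there, and that they leave in the same limiting direction.

Thus the flow extends continuously through the corners. If a corner is counted as $l$ collisions, the number of collisions on a trajectory segment with both ends in $\Omega$ is locally constant. A trajectory avoiding the corners is described by a chain, and such trajectories are dense. Rule 2 and continuity now give the following statement for $r\in\Omega$:
\begin{equation}\label{flow}
\text{if a chain takes }(r+tv,v)\text{ to }\rho'\text{ over }\Omega,\text{ then }B^t(r,v)=\rho'.
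\end{equation}

\begin{lemma}\label{lem:oval}
Every oval surrounds the origin. Hence $\lambda>0$ on it, and its active arc is a bounded convex curve.
\end{lemma}
\begin{proof}
Suppose that an oval bounds a region $D$ not containing the origin. Its arc then passes through infinity. Applying $W$, we may assume that this arc contains a side of $\Omega$. Stokes' theorem in polar coordinates gives
\begin{equation}\label{neg}
L=\oint_{\partial D}\frac{d\arg\xi}{|\xi|}=-\iint_D\frac{d^2\xi}{|\xi|^3}<0.
\end{equation}

Fix $\theta_0$ inside the side and a small open interval $I\ni\theta_0$. Start an orbit of chords with $\theta_1=\theta_0+\varepsilon$, and follow it once around the arc, through infinity. Consider those $N$ for which $\theta_N,\theta_{N+1}\in I+2\pi$. For small $\varepsilon$ they form a nonempty set of consecutive integers. Let $\rho_0=(r,v)$ and $\rho_N$ be the phase points at the midpoints of the initial and the $N$-th chord. Both lie over $\Omega$, and the chain of $N$ reflections takes $(r+t_Nv,v)$ to $\rho_N$ for some $t_N$.

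Reflection in the line $n\cdot r=h$, with $n=\xi/|\xi|$ and $h=1/|\xi|$, decreases $r\cdot v$ by $2h\,n\cdot v$. For a short chord, $2n\cdot v$ is the signed angle by which $v$ turns, up to $O(\varepsilon^3)$. The direction of $v$ equals $\arg\xi+\pi/2+O(\varepsilon)$. Summing over the reflections, we obtain a Riemann--Stieltjes sum for (\ref{neg}):
\[
t_N=L+O(|I|)+o(1),\qquad\varepsilon\to0.
\]
So $t_N<0$ when $I$ and $\varepsilon$ are small.

By (\ref{flow}), the ordinary billiard motion leads from $\rho_N$ to $\rho_0$ in the positive time $-t_N$. Let $M_N\ge0$ be the number of collisions on the way. For fixed $N$ it is locally constant in $\varepsilon$. Moreover $M_{N+1}=M_N-1$, because the same motion leads from $\rho_N$ to $\rho_{N+1}$ with one collision. Thus $N+M_N$ does not depend on the choice of $N$ and is locally constant in $\varepsilon$. It is therefore constant. But $N\to\infty$ as $\varepsilon\to0$, a contradiction.
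\end{proof}

\subsection{Ovals give the ellipse}

Suppose that some active arc is closed, and let $K$ be the convex region it bounds. Every $w\Omega$ lies in $K$, since through each point outside $\overline K$ there passes a forbidden line close to a tangent.

There is no other active arc. Indeed, such an arc would have a tangent meeting $\overline K$, so by Lemma \ref{lem:cross} its dual curve would lie outside the given oval. It would then be a second oval, surrounding the first. Exchanging the roles of the two ovals gives a contradiction.

Hence $W$ preserves $K$. It fixes the centroid of $K$, and it is finite because only finitely many nodal lines of $\psi_1$ pass through that point. Let $\mathcal C$ be the chamber containing $\Omega$. The convex set $K\cap\mathcal C$ contains $\Omega$ and does not meet $\partial\Omega$, so $\Omega=K\cap\mathcal C$. Rule 2 now says that two phase points over $K$ joined by a chain differ by an element of $W$.

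It remains to show that the mirror containing $\partial K$ has degree two. The curve $\partial K$ accounts for the two roots $\lambda(\theta)$ and $-\lambda(\theta+\pi)$ in (\ref{roots}). If $d>2$, there is a third root, which defines another curved branch. This branch cannot enter $K$, where it would meet some $w\Omega$. Nor can it touch $\partial K$, since nodal arcs cross transversally. Let $q$ be its closest point to the origin. The normal at $q$ passes through the origin.

Consider the two rays from $q$ at angles $\pm\phi$ to this normal. Both meet $K$ for $0\le\phi<\phi_*$, where $\phi_*<\pi/2$ is the first angle at which one of them is tangent to $\partial K$. Let $r$ be the midpoint of the chord cut by this ray, and $r'$ the midpoint of the other chord. Send a particle from $r$ towards $q$ and put
\[
t=|r-q|+|q-r'|\ge2\operatorname{dist}(q,K).
\]
The single reflection at $q$ brings the particle to $r'$ at time $t$. By the argument that gave (\ref{flow}), the ordinary billiard motion in $K$ brings it at time $t$ to a point of $Wr'$. This is an interior point, so the number of collisions up to time $t$ is constant for $0\le\phi<\phi_*$.

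On the other hand, the initial chord shrinks to a point as $\phi\to\phi_*$. By (\ref{glide}), the number of collisions then tends to infinity. This contradiction shows that $d=2$, and $K$ is an ellipse.

\subsection{Loops give the parabolic lens}

Suppose now that all dual curves are loops. An end at $\theta_*$ has the \emph{direction} $e=e_{\theta_*}$. With the $x$ axis along $e$, the branch near this end is
\begin{equation}\label{par}
1/x=c\vartheta^2(1+O(\vartheta)),\qquad\vartheta=y/x,\quad c>0,
\end{equation}
and its slope is $\vartheta/2+O(\vartheta^2)$. In the dual plane it gives a smooth curve through the origin, perpendicular to $e$. The forbidden side of this curve is a half-neighbourhood of the origin in the direction $-e$.

\emph{All ends have directions $\pm e$.} Take the line through the origin with a small slope $\vartheta$ of either sign, and reflect it in (\ref{par}). The reflected line has slope $O(\vartheta^2)$ and intercept $1/(c\vartheta)+O(1)$. So $\cL$ approaches $\xi=0$ along both directions perpendicular to $e$. If another end had a direction different from $\pm e$, one of these two approaches would lie on its forbidden side.

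Each loop has an initial and a final end. Two initial ends cannot have the same direction, since one dual curve would then lie on the forbidden side of the other. The same holds for final ends. So there are at most four ends in total.

\emph{Both directions occur.} Otherwise there is a single loop, which closes up with a continuous tangent and is therefore convex. Then $\lambda>0$ on $(\theta_*,\theta_*+2\pi)$, and the ray from the origin in the direction $e$ misses the active arc. The group $W$ preserves this arc and hence the vector $e$. All straight sides are thus parallel to $e$. The ray never meets $\partial\Omega$, although $\Omega$ is bounded.

\emph{Two active arcs cross at a right angle.} Choose an end of direction $e$ on an arc $\Gamma_1$, and an end of direction $-e$ on an arc $\Gamma_2$, possibly the same arc. Let $D_2$ be the loop of $\Gamma_2$. The forbidden half-neighbourhood of the second end is connected, contains no points of dual curves, and borders $D_2$ on the left. So it lies inside $D_2$.

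By (\ref{par}), the normals of $\Gamma_1$ near the first end are $\xi\approx c\vartheta^2e$. They lie in this half-neighbourhood. Move along $\Gamma_1$ from the end to the first maximum of $\lambda$. There the normal passes through the origin of the billiard, so it is at infinity in the dual plane. On the way the normal is always an affine line. It must therefore cross $D_2$ at some $\xi\ne0$. That is, the normal to $\Gamma_1$ at a finite point $p$ is tangent to $\Gamma_2$ at some point $q$.

If $q\ne p$, the pencil of lines through $p$ crosses $D_2$ transversally. By Lemma \ref{lem:sides}, the lines of the pencil on one side of the normal belong to $\cL$, and those on the other side are forbidden. Reflection at $p$ exchanges the two sides, which is impossible. Hence $q=p$, and the two arcs are orthogonal at $p$.

\emph{The two arcs are confocal.} Let $R_1,R_2$ be the reflections in these arcs near $p$. Let $\ell\in\cL$ be a short chord of $\Gamma_1$ ending at $p$. The chain $g=R_2R_1R_2R_1$ fixes the phase points of $\ell$, because the symmetries in two orthogonal lines commute. Choose a chain $h$ taking a phase point $\rho$ over $\Omega$ to a phase point of $\ell$. Then $h^{-1}gh$ fixes $\rho$, and by Rule 2 it is the identity near $\rho$.

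So $g$ is the identity on all lines near $\ell$ and, by analyticity, on nearby complex lines. The lines that miss $p$ give an open set of quadrilaterals with vertices alternately on $\Gamma_1$ and $\Gamma_2$. Their consecutive vertices are distinct, and their adjacent sides are symmetric with respect to the tangent and distinct from it.

Glutsyuk \cite[Theorem 1.11]{Glutsyuk} classified the quadruples $a,b,c,d$ of irreducible complex algebraic curves that have an open set of such quadrilaterals. If none of the curves is a line, then $a=c$ and $b=d$ are distinct confocal conics. Our two conics are real and tangent to the line at infinity, so they are confocal parabolas. Since they cross, they open in opposite directions.

The two parabolas use all four available ends, so there are no other active arcs. Every $w\Omega$ lies inside both of them, as in the previous subsection. The group $W$ preserves the lens $K$ between them, and again $W$ is finite and $\Omega=K\cap\mathcal C$. This proves (c)$\Rightarrow$(d).

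\section{Analytical examples}\label{sec:ex}

We now show that in every billiard listed in (d) the eigenfunctions continue and satisfy
\begin{equation}\label{sup}
\sup_{\R^2}|\psi_n|\le Ck_n^2.
\end{equation}
Inside any billiard, comparison with the free heat kernel gives $e^{-\tau k_n^2}\psi_n^2\le1/(4\pi\tau)$. Taking $\tau=k_n^{-2}$, we get $|\psi_n|\le Ck_n$ there. In a Coxeter polygon the continuation is obtained by odd reflections, so (\ref{sup}) follows at once.

\subsection{Ellipse and parabolic lens}

The separated solutions are classical; see \cite{WWD,MSJ}. Use the coordinates
\[
\begin{array}{llll}
x+iy=c\cosh(\alpha+i\beta),\quad&|\alpha|<a,\ \ \beta\bmod2\pi,\quad&A=c^2\sinh^2\alpha,\quad&B=c^2\sin^2\beta,\\[2pt]
x+iy=(\alpha+i\beta)^2/2,&|\alpha|<a,\ \ |\beta|<b,&A=\alpha^2,&B=\beta^2.
\end{array}
\]
They cover the ellipse and the lens twice, with $(\alpha,\beta)\sim(-\alpha,-\beta)$.

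An eigenfunction lifts to the kernel of $\partial_\alpha^2+\partial_\beta^2+k^2(A+B)$. This operator is a sum of two commuting Sturm--Liouville operators. Its kernel is spanned by finitely many products $f(\alpha)g(\beta)$ with
\begin{equation}\label{sep}
f''+(k^2A-\mu)f=0,\qquad g''+(k^2B+\mu)g=0.
\end{equation}
Each factor can be chosen even or odd, and the identification selects the products of equal parity. Two independent such products have different $\mu$. Both pairs of factors are then orthogonal, and so the products are orthogonal in $L^2(K)$.

Equations (\ref{sep}) have no singular points. Each product therefore defines a continuous function on $\R^2$ that solves the Helmholtz equation away from the foci. The singularities at the foci are removable, so the eigenfunctions continue.

To bound the continuation we use Sonin's monotonicity argument. The function $Q=k^2A-\mu$ is strictly increasing for $\alpha\ge0$. Let $|f|$ attain its maximum on $[0,a]$ at $\alpha_1$. Then $\alpha_1<a$, $f'(\alpha_1)=0$ and $Q(\alpha_1)\ge0$. For $\alpha>\alpha_1$,
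\[
\big(f^2+f'^2/Q\big)'=-Q'f'^2/Q^2\le0.
\]
The bracket tends to $f(\alpha_1)^2$ as $\alpha\downarrow\alpha_1$. Thus $|f|\le|f(\alpha_1)|$ on the whole line. The same argument applies to $g$ in the lens, while in the ellipse $g$ is periodic. In the disc it applies to $J_l(k|r|)$ in the variable $\ln|r|$ for $l\ne0$, and $|J_0|\le J_0(0)$.

So a separated eigenfunction is nowhere larger than its maximum in $K$. Since the multiplicities are $O(k^2)$, the Cauchy--Schwarz inequality gives (\ref{sup}) for every normalized eigenfunction. An eigenfunction of $K\cap\mathcal C$ extends by odd reflections to an eigenfunction of $K$, so (\ref{sup}) holds for these billiards as well.

\subsection{The coherent states}

The bound (\ref{sup}) gives (c). It also gives (a), because $\int\psi_n\Phi=k_n^{-2j}\int\psi_n(-\Delta)^j\Phi$ for all $j$.

For a bounded Helmholtz solution, convolution with the free heat kernel at time $\sigma^2$ is multiplication by $e^{-\sigma^2k_n^2}$. Completing the square in (\ref{def}), we find
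\[
c_n=\sqrt{8\pi}\,\sigma\,e^{ip_0\cdot r_0-\sigma^2p_0^2}\,e^{-\sigma^2k_n^2}\psi_n(\zeta),\qquad\zeta=r_0+2i\sigma^2p_0.
\]
For $p_0=0$ and $\sigma\le1$ this gives $\|\Psi_c\|\le C\sigma^{-2}$, which is (b). The theorem is proved.

The time-dependent coherent state in every billiard listed in (d) is
\begin{equation}\label{state}
\Psi_c(r,t)=\sqrt{8\pi}\,\sigma\,e^{ip_0\cdot r_0-\sigma^2p_0^2}\sum_ne^{-(\sigma^2+it/2m)k_n^2}\,\psi_n(\zeta)\psi_n(r).
\end{equation}
The sum is the Dirichlet heat kernel at a complex time and with one complex argument, as in Hall's coherent states on compact groups \cite{Hall}. By (\ref{complex}) and (\ref{sup}), $|c_n|$ is at most a polynomial in $k_n$ times $e^{-\sigma^2(k_n-|p_0|)^2}$. The series therefore converges uniformly on $\R^2$, and its sum vanishes on the wall.

In the Coxeter polygons, (\ref{state}) is the theta function state of \cite{BS}. In the disc, the ellipse and the lens it is a series of Bessel, Mathieu and parabolic cylinder functions respectively. For example, in the lens the separated eigenfunction at $\zeta$ equals $f(\alpha)g(\beta)$, where $\alpha^2-\beta^2=2\zeta_1$ and $\alpha\beta=\zeta_2$.

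\section{Conclusions}

Among the billiards bounded by algebraic arcs, the projection on the continued eigenfunctions exists exactly for the Coxeter polygons, the ellipses, the confocal parabolic lenses and their mirror quotients. In all of these the coherent states are given by (\ref{state}). Integrability is not enough: the annulus and all cells with a hyperbolic side are excluded. So are the stadium, the Sinai billiard and the billiard $|r|=\cos^2\theta+\frac15\sin^4\theta$ treated numerically in \cite{BS}, which is not convex.

Two questions remain open here. For nonalgebraic sides we have proved convexity and the restriction on the angles, but not the full classification, since our argument follows the mirrors through infinity. We also do not decide whether other billiards can have continued eigenfunctions that grow faster than every power of $k_n$. By the theorem, $P$ would not be defined on test functions in such a billiard.

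\appendix
\section{Derivation of the two rules}

Assume (c), and let $\mathcal W$ be the space of series
\[
u(t,r)=\sum_na_ne^{-ik_nt}\psi_n(r)
\]
with polynomially bounded $a_n$. By (c) and (\ref{complex}), each $u$ is a smooth function of $r\in\R^2$ with values in tempered distributions of $t$. It solves the free wave equation on $\R^3$ and contains only positive frequencies. It vanishes on $\R\times\gamma$ whenever all $\psi_n$ vanish on the arc $\gamma$.

A phase point $\rho=(r,v)$ defines the \emph{ray} $\{(t,r+tv;-\omega,\omega v):t\in\R,\ \omega>0\}$ in $T^*\R^3$. We use the following standard facts on distribution solutions of the wave equation \cite[Chs.~8, 23--25]{Hormander}.

\begin{enumerate}
\item A ray is either contained in the wave front set or disjoint from it. We call the solution singular or regular on the ray accordingly. A solution with only positive frequencies is singular on $\rho$ exactly when $\rho$ is in the wave front set of its value at $t=0$. Up to a solution regular on $\rho$, every solution equals $e^{-it\sqrt{-\Delta}}f$, with $f$ supported in any given neighbourhood of $r$.
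\item Let $\rho'$ be the reflection of $\rho$ in an arc $\gamma$. The two rays determine the same covector direction of $\R\times\gamma$. Near it, the trace of a solution is a sum of two elliptic Fourier integral operators, applied to its parts on $\rho$ and on $\rho'$. Hence, if the trace is regular there, the solution is singular on both rays or on neither. Also, the trace of any solution can be made regular there by adding a solution that is regular on $\rho'$.
\end{enumerate}

For a distribution $f$ with compact support in $\Omega$, the coefficients $a_n=\langle f,\psi_n\rangle$ give an element $u_f\in\mathcal W$ with $u_f(0,\cdot)=f$ in $\Omega$.

\emph{Rule 2.} Choose $f$ whose wave front set is the single direction $\rho$. Then $u_f$ is singular on $\rho$. By fact 2 it is singular on every ray of the chain. By fact 1, $\rho'$ belongs to the wave front set of $f$, so $\rho'=\rho$.

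\emph{Rule 1.} Call a ray \emph{filled} if for every solution $w$ there is $u\in\mathcal W$ such that $u-w$ is regular on it. Rays over $\Omega$ are filled, by fact 1 and the construction of $u_f$.

The reflection $\rho'$ of a filled ray $\rho$ is filled. Indeed, given $w$, add to it a solution regular on $\rho'$ so that the sum $\tilde w$ has a regular trace. Choose $u\in\mathcal W$ with $u-\tilde w$ regular on $\rho$. The trace of $u-\tilde w$ is regular, so $u-\tilde w$ is regular on $\rho'$, and so is $u-w$. Every line of $\cL$ thus carries a filled ray.

Translate the coordinates so that this ray is $(0,v)$. Suppose that $\psi_n(s_0v)=0$ for all $n$ and some nonreal $s_0$. By conjugation we may take $\operatorname{Im}s_0<0$. Choose $u\in\mathcal W$ for the plane wave $w=\int_0^\infty e^{ik(v\cdot r-t)}dk$, and put
\[
G(t,s)=(u-w)(t+s,sv).
\]
This restriction is defined, since no characteristic covector is conormal to the plane. A covector $(-\omega,\omega v')$ restricts to $(-\omega,-\omega(1-v\cdot v'))$, whose second component vanishes only for $v'=v$. Hence the direction $(-1,0)$ at $t=s=0$ is not in the wave front set of $G$.

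Take a cutoff $\chi$ with small support and $\chi(0)=1$, and write $\hat\chi(k)=\int\chi e^{-ikt}dt$. Define
\begin{equation}\label{g}
\begin{aligned}
g_\omega(s)&=\int\chi(t)e^{i\omega t}G(t,s)\,dt\\
&=\sum_na_n\hat\chi(k_n-\omega)e^{-ik_ns}\psi_n(sv)-\int_0^\infty\hat\chi(k-\omega)\,dk.
\end{aligned}
\end{equation}
Fix a large closed half-disc in $\operatorname{Im}s\le0$, centred at $0$ and containing $s_0$ in its interior. By (\ref{complex}) and (c), the series in (\ref{g}) is continuous on it, holomorphic inside, and $O(\omega^N)$ for some $N$ as $\omega\to\infty$. The wave front condition means that, after a cutoff in $s$ near $0$, the Fourier transform of $g_\omega$ is $O(\omega^{-\infty})$ at frequencies up to $\delta\omega$, for some $\delta>0$.

Choose $\eta\in C_c^\infty(\R)$ with $\int\eta=1$ and with vanishing moments of orders $1,\dots,M$, where $M\ge2N$. Put
\[
h_\omega(s)=\int g_\omega(s+\omega^{-1/2}s')\,\eta(s')\,ds'.
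\]
This averaging suppresses the frequencies above $\delta\omega$ by a factor $O(\omega^{-\infty})$. So $h_\omega=O(\omega^{-\infty})$ on a fixed real interval about $0$. It is also holomorphic and $O(\omega^N)$ in a slightly smaller half-disc. The two-constants theorem gives $h_\omega(s_0)\to0$. Taylor's formula and Cauchy's estimates give
\[
g_\omega(s_0)-h_\omega(s_0)=O(\omega^{N-(M+1)/2}),
\]
so $g_\omega(s_0)\to0$ as well.

But every term of the series in (\ref{g}) vanishes at $s_0$. Therefore $g_\omega(s_0)\to-2\pi\chi(0)\ne0$. This contradiction proves Rule 1.

\end{document}
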